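# A short proof of the criteria for equivalence and optimal linear prediction of generalized Whittle–Matérn fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolin and Kirchner determined I. when two generalized Whittle–Matérn fields on a smooth bounded domain have equivalent laws, and II. when one of them provides uniformly asymptotically optimal linear prediction for the other. We give a short proof of both results. It applies elementary inequalities for the function $x\mapsto x^\beta$ to approximate eigenfunctions of the two elliptic operators, and it needs no perturbation theory for fractional powers. The proof also covers the exponents $\beta\in\mathbb N+\frac14$, which the original theorems exclude.

**Keywords:** Gaussian measures; kriging; approximate eigenfunctions; Whittle–Matérn fields.

## 1. Introduction and preliminaries

### 1.1. Introduction

Under infill asymptotics, a covariance parameter cannot be estimated consistently if changing it produces an equivalent Gaussian measure. A wrong value of such a parameter is also asymptotically harmless for kriging [17]. For stationary Matérn fields, equivalence was characterized by Zhang [18] in dimension $d\le3$, by Anderes [1] for $d\ge5$, and by Pillai [16] for $d=4$. Castruccio [3] treats a wider stationary class.

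The approach of Lindgren, Rue and Lindström [13] leads to non-stationary versions of these fields on a bounded domain $\mathcal D\subset\mathbb R^d$. Their laws are
$$
\mu=\mathsf N(m,L^{-2\beta}),\qquad L=-\nabla\cdot(a\nabla)+\kappa^2,\qquad \beta>d/4,
$$
where $L$ carries homogeneous Dirichlet conditions. Let $\tilde\mu$ be a second such law, with parameters $\tilde m,\tilde\beta,\tilde a,\tilde\kappa$. For smooth coefficients, a smooth boundary and $\beta\notin\mathbb N+\frac14$, Bolin and Kirchner [2, Theorems 4.11 and 4.13] proved the following.

**I.** The measures are equivalent exactly when $\beta=\tilde\beta$, $\tilde a=a$, the difference $m-\tilde m$ lies in the Cameron–Martin space, and one further condition holds. For $d\le3$ this is a compatibility condition on $\partial\mathcal D$. For $d\ge4$ it is $\tilde\kappa^2=\kappa^2$.

**II.** Prediction under $\tilde\mu$ is uniformly asymptotically optimal for $\mu$ exactly when $\beta=\tilde\beta$, $\tilde a$ is a constant multiple of $a$, the difference $m-\tilde m$ lies in the Cameron–Martin space, and the same compatibility condition holds.

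The difficulty is that $L$ and $\tilde L$ do not commute. The proof in [2], which is the only one we know, compares their fractional powers by resolvent integrals and complex interpolation. Here each power is instead compared with a *number*, on functions that are nearly eigenfunctions of both operators:

- Wave packets show that $\beta=\tilde\beta$ and $\tilde a=ca$ are necessary.
- Functions whose $L$-spectrum lies in an interval of length one give sufficiency in both I and II.
- The eigenfunctions of $L$ give the obstruction in dimension $d\ge4$.

We start from the same background as [2]: the Feldman–Hájek theorem, the general prediction criterion of [12], Heinz's inequality and classical elliptic theory. No result of [2] is used.

Several ideas are borrowed. Changing the exponent monotonically, lowering it in steps of one, and detecting $a$ by local oscillations all occur in other forms in [2, Lemmas 2.1, 2.2 and 4.9]. Wave packets are a standard tool of microlocal analysis [4]. Our argument for $d\ge4$ uses the symmetrized divergence that underlies Hájek's work [10]. It ends with the classical fact that Sobolev embeddings are Hilbert–Schmidt only above order $d/2$ (cf. [15]), which we check on localized Fourier modes, as used for stationary fields in [3, 16].

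Section 2 contains the scalar inequalities and the two general criteria. Section 3 proves I and II, and Section 4 is a brief discussion. Statement numbers in [2] refer to its arXiv version.

### 1.2. Preliminaries and notation

We write $\|\cdot\|$ for the norm of the underlying Hilbert space and for the operator norm, $I$ for the identity, and $\mathscr D(A)$ for the domain of $A$. An isomorphism is a bounded operator with a bounded inverse. Real operators are extended linearly to complex-valued functions, which affects neither their norms nor their being compact or Hilbert–Schmidt. The Sobolev spaces on $\mathcal D$ are denoted by $H^r$, and a function is called smooth if it belongs to $C^\infty(\overline{\mathcal D})$. The constant $C$ may change from line to line and depends only on the domain, the coefficients and the exponents.

## 2. Gaussian measures with fractional-order covariance operators

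### 2.1. Hilbert space setting and auxiliary results

Let $A,\tilde A$ be self-adjoint, positive definite operators with compact inverses on a separable Hilbert space. Their powers are defined by eigenvector expansions.

**Lemma 2.1.** *Let $0<\beta\le\gamma$ and $\gamma\ge1$. For $v\in\mathscr D(A^\gamma)$ and $w=(A-I)v$,*
$$
\|(A^\beta-I)v\|\le\|(A^\gamma-I)v\|\le\gamma\bigl(\|w\|+\|A^{\gamma-1}w\|\bigr), \tag{2.1}
$$
$$
\|w\|\le\|(A^\gamma-A^{-\gamma})v\|. \tag{2.2}
$$

*Proof.* For $x>0$, monotonicity in the exponent and the mean value theorem give
$$
|x^\beta-1|\le|x^\gamma-1|\le\gamma(1+x^{\gamma-1})|x-1|,\qquad |x-1|\le|x^\gamma-x^{-\gamma}|.
$$
Apply these inequalities to each term in the eigenvector expansion of $v$. ∎

If $\mathscr D(A^\beta)=\mathscr D(\tilde A^{\tilde\beta})$, the closed graph theorem shows that
$$
T:=\tilde A^{\tilde\beta}A^{-\beta}
$$
is an isomorphism. Equal domains therefore carry equivalent norms. We also use Heinz's inequality [11, Theorem 2] in the form
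$$
\mathscr D(A^\gamma)=\mathscr D(\tilde A^\gamma)\quad\Longrightarrow\quad \mathscr D(A^\beta)=\mathscr D(\tilde A^\beta)\quad\text{for }0\le\beta\le\gamma. \tag{2.3}
$$

### 2.2. Criteria for equivalence and optimal linear prediction

Let $\mu=\mathsf N(m,A^{-2\beta})$ and $\tilde\mu=\mathsf N(\tilde m,\tilde A^{-2\tilde\beta})$, with covariance operators of finite trace. The Cameron–Martin space of $\mu$ is $\mathscr D(A^\beta)$.

For prediction, the Hilbert space is $L_2(\mathcal D)$ and both covariance functions are assumed continuous on $\overline{\mathcal D}\times\overline{\mathcal D}$. Let $\mathcal H^0$ be the mean-square closed span of the centered point values of a field with law $\mu$, and put $\mathcal H=\mathbb R\oplus\mathcal H^0$. Observations are described by spaces $\mathcal H_n=\mathbb R\oplus\mathcal H_n^0$, where $\mathcal H_n^0\subset\mathcal H^0$ has dimension $n$.

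Let $h_n$ and $\tilde h_n$ be the best linear predictors of $h\in\mathcal H$ from $\mathcal H_n$ under $\mu$ and $\tilde\mu$, and let $\mathsf E$, $\tilde{\mathsf E}$ be the two expectations. The sequence $(\mathcal H_n)$ is *admissible* if $\mathsf E(h_n-h)^2\to0$ for every $h$. For $b>0$, consider the four assertions
$$
\begin{aligned}
&\sup_h\frac{\mathsf E(\tilde h_n-h)^2}{\mathsf E(h_n-h)^2}\to1,
&&\sup_h\frac{\tilde{\mathsf E}(h_n-h)^2}{\tilde{\mathsf E}(\tilde h_n-h)^2}\to1,\\
&\sup_h\left|\frac{\tilde{\mathsf E}(h_n-h)^2}{\mathsf E(h_n-h)^2}-\frac1b\right|\to0,\qquad
&&\sup_h\left|\frac{\mathsf E(\tilde h_n-h)^2}{\tilde{\mathsf E}(\tilde h_n-h)^2}-b\right|\to0,
\end{aligned}\tag{2.4}
$$
as $n\to\infty$. The suprema run over all $h$ with $\mathsf E(h_n-h)^2>0$.

The following two criteria are quoted from the literature. Both involve the condition
$$
\mathscr D(A^\beta)=\mathscr D(\tilde A^{\tilde\beta})\quad\text{and}\quad m-\tilde m\in\mathscr D(A^\beta). \tag{2.5}
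$$

**Theorem 2.2.**

I. (Feldman–Hájek [5, Theorem 2.25].) *The measures $\mu,\tilde\mu$ are equivalent if (2.5) holds and $T^*T-I$ is Hilbert–Schmidt. Otherwise they are orthogonal.*

II. (Kirchner–Bolin [12, Theorem 3.8].) *Any one of the assertions (2.4) holds for all admissible sequences, with some $b>0$, if and only if (2.5) holds and $T^*T-bI$ is compact for some $b>0$. The two constants $b$ then agree.*

The references state these conditions for $(T^*T)^{-1}-b^{-1}I$, with $b=1$ in part I. This operator is $T^*T-bI$ multiplied by the isomorphism $-b^{-1}(T^*T)^{-1}$, so the formulations are equivalent. As in [2], positive definiteness of a covariance in part II is understood as injectivity of the covariance operator.

## 3. Generalized Whittle–Matérn fields on Euclidean domains

### 3.1. Setting and summary of the main results

**Assumption 3.1.** The domain $\mathcal D\subset\mathbb R^d$ is bounded, open and connected, with $C^\infty$ boundary. The real functions $\kappa,\tilde\kappa$ are smooth. The matrix functions $a,\tilde a$ are smooth, symmetric and uniformly positive definite.

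This assumption is in force from now on. The operators
$$
L=-\nabla\cdot(a\nabla)+\kappa^2,\qquad \tilde L=-\nabla\cdot(\tilde a\nabla)+\tilde\kappa^2,
$$
with domain $H^2\cap H_0^1$, satisfy the hypotheses of Section 2 on $L_2(\mathcal D)$. The same letters denote the differential expressions. We put
$$
V_\beta=\mathscr D(L^\beta),\qquad \tilde V_\beta=\mathscr D(\tilde L^\beta),\qquad \mathfrak E=\{k+\tfrac14:k\in\mathbb N_0\},
$$
and $T=\tilde L^{\tilde\beta}L^{-\beta}$ whenever $V_\beta=\tilde V_{\tilde\beta}$. The space $V_\beta$ is called $\dot H_L^{2\beta}$ in [2].

We use three classical facts, for both operators.

- **(E1)** There is an orthonormal basis of smooth eigenfunctions, $Le_j=\lambda_je_j$, and $\lambda_j\asymp j^{2/d}$ [6, Theorem 6.3.1].
- **(E2)** If $r\ge0$, $v\in V_1$ and $Lv\in H^r$, then $v\in H^{r+2}$ and $\|v\|_{H^{r+2}}\asymp\|Lv\|_{H^r}$ [14, Chapter 2, Section 5].
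- **(E3)** With equivalent norms, $V_\beta=H^{2\beta}$ for $0\le\beta<\frac14$, and $V_\beta=\{v\in H^{2\beta}:v|_{\partial\mathcal D}=0\}$ for $\frac14<\beta\le1$. Moreover, $V_{1/4}=\{v\in H^{1/2}:\operatorname{dist}(\cdot,\partial\mathcal D)^{-1/2}v\in L_2\}$. See [7, 8] or [9, Section 2].

The compatibility condition at the boundary is the following.

> **(B$_\beta$)** For all integers $0\le j\le\beta-\frac54$, all eigenfunctions $v$ of $L$ and all eigenfunctions $\tilde v$ of $\tilde L$,
> $$L^j(\tilde L-L)v=0\quad\text{and}\quad\tilde L^j(\tilde L-L)\tilde v=0\qquad\text{on }\partial\mathcal D.$$

For $\beta\notin\mathfrak E$ this is equivalent to the condition in [2]; see Remark 3.3. The table summarizes the results for centered measures.

| Property | Conditions in addition to $\beta=\tilde\beta$ | Theorem |
|---|---|---|
| Equal Cameron–Martin spaces | (B$_\beta$) | 3.5 |
| Equivalence, $d\le3$ | (B$_\beta$) and $\tilde a=a$ | 3.8 |
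| Equivalence, $d\ge4$ | $\tilde a=a$ and $\tilde\kappa^2=\kappa^2$ | 3.8 |
| Asymptotically optimal prediction | (B$_\beta$) and $\tilde a=ca$ | 3.9 |

### 3.2. Cameron–Martin spaces

The first lemma is classical (cf. [9, Theorem 2.2]). We include the reduction to (E2) and (E3).

**Lemma 3.2.** *Let $\beta\ge0$.*

(i) *If $\beta\notin\mathfrak E$, then $V_\beta$ is a closed subspace of $H^{2\beta}$, on which $\|L^\beta v\|\asymp\|v\|_{H^{2\beta}}$.*

(ii) *A smooth function $v$ lies in $V_\beta$ if and only if $L^jv=0$ on $\partial\mathcal D$ for all integers $0\le j\le\beta-\frac14$.*

*Proof.* For $\beta\le1$ both claims follow from (E3). At $\beta=\frac14$, note that for smooth $v$ the function $\operatorname{dist}(\cdot,\partial\mathcal D)^{-1/2}v$ is square-integrable exactly when $v$ vanishes on $\partial\mathcal D$.

For $\beta>1$, we have $v\in V_\beta$ if and only if $v\in V_1$ and $Lv\in V_{\beta-1}$, and then $\|L^\beta v\|=\|L^{\beta-1}Lv\|$. Induction gives (ii) and, together with (E2), the norm equivalence in (i). Since $V_\beta$ is complete, it is closed in $H^{2\beta}$. ∎

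**Remark 3.3.** If $\beta\notin\mathfrak E$ and $j\le\beta-\frac54$, then $2\beta-2j-2>\frac12$. By (i) and the trace theorem, the two expressions in (B$_\beta$) are continuous maps from $V_\beta$ and $\tilde V_\beta$, respectively, to $L_2(\partial\mathcal D)$. The eigenfunctions span dense subspaces, so (B$_\beta$) is unchanged if it is imposed on all $v\in V_\beta$ and $\tilde v\in\tilde V_\beta$. This is the form used in [2, Theorem 4.7].

The next lemma identifies both the exponent and the leading coefficient.

**Lemma 3.4.** *Let $\beta,\tilde\beta>0$ and $V_\beta=\tilde V_{\tilde\beta}$. Then $\beta=\tilde\beta$. If also $T^*T-bI$ is compact for some $b>0$, then $\tilde a=b^{1/(2\beta)}a$.*

*Proof.* Fix $s_0\in\mathcal D$, $\xi\in\mathbb R^d\setminus\{0\}$ and $\phi\in C_c^\infty(\mathbb R^d)$ with $\int|\phi|^2=1$. Put
$$
v_t(s)=t^{d/4}\phi\bigl(t^{1/2}(s-s_0)\bigr)e^{it\xi\cdot s},\qquad p=\xi^\top a(s_0)\xi,\qquad \tilde p=\xi^\top\tilde a(s_0)\xi.
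$$
For large $t$, the function $v_t$ is a unit vector in $C_c^\infty(\mathcal D)$. Its support shrinks to $s_0$, so $v_t\to0$ weakly as $t\to\infty$.

Take an integer $n\ge\beta$. A derivative produces a factor of order $t$ when it falls on the exponential, and of order $t^{1/2}$ when it falls on the envelope. Leibniz's rule therefore gives
$$
L^nv_t=t^{2n}\bigl(\xi^\top a(\cdot)\xi\bigr)^nv_t+O(t^{2n-1/2})\quad\text{in }L_2(\mathcal D).
$$
By continuity of $a$, it follows that $\|(A^n-I)v_t\|\to0$ for $A=L/(pt^2)$. The first inequality in (2.1) lets us replace $n$ by $\beta$. Thus
$$
u_t:=(pt^2)^{-\beta}L^\beta v_t\quad\text{satisfies}\quad\|u_t-v_t\|\to0.
$$
In particular, $\|u_t\|\to1$ and $u_t\to0$ weakly. The same argument for $\tilde L^{\tilde\beta}$ yields
$$
\|Tu_t\|=(pt^2)^{-\beta}\|\tilde L^{\tilde\beta}v_t\|=(1+o(1))\,t^{2(\tilde\beta-\beta)}\,\tilde p^{\tilde\beta}p^{-\beta}.
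$$
Since $T$ is an isomorphism, this forces $\beta=\tilde\beta$.

If $T^*T-bI$ is compact, then $(T^*T-bI)u_t\to0$ in norm, so $\|Tu_t\|^2\to b$. Hence $(\tilde p/p)^{2\beta}=b$. As $s_0$ and $\xi$ were arbitrary and the matrices are symmetric, $\tilde a=b^{1/(2\beta)}a$. ∎

**Theorem 3.5.** *Let $\beta,\tilde\beta>0$. Then $V_\beta=\tilde V_{\tilde\beta}$, necessarily with equivalent norms, if and only if $\beta=\tilde\beta$ and (B$_\beta$) holds.*

*Proof.* By Lemma 3.4 we may assume $\beta=\tilde\beta$.

**Step 1.** We show that $V_\beta=\tilde V_\beta$ if and only if each of these spaces contains the eigenfunctions of the other operator. Necessity is clear.

For sufficiency, choose $\gamma>\beta$ with $(\beta,\gamma]\cap\mathfrak E=\emptyset$. By Lemma 3.2(ii), the spaces $\tilde V_\beta$ and $\tilde V_\gamma$ contain the same smooth functions, so every $e_j$ lies in $\tilde V_\gamma$. The $e_j$ span a dense subspace of $V_\gamma$, and Lemma 3.2(i) gives $V_\gamma\subseteq\tilde V_\gamma$. The reverse inclusion follows by symmetry. Now apply (2.3).

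**Step 2.** For $\beta\le1$ the spaces agree by (E3), and (B$_\beta$) is void. Let $\beta>1$ and assume the theorem for $\beta-1$. Each of the two conditions being compared implies $V_{\beta-1}=\tilde V_{\beta-1}$, one by (2.3) and the other by the induction hypothesis. We may therefore assume this equality. For an eigenfunction $v$ of $L$, which lies in $V_1=\tilde V_1$, we then have
$$
v\in\tilde V_\beta\iff\tilde Lv\in V_{\beta-1}\iff(\tilde L-L)v\in V_{\beta-1}.
$$
By Lemma 3.2(ii), the last statement is the first half of (B$_\beta$) for $v$. Exchanging $L$ and $\tilde L$ gives the second half, and Step 1 finishes the proof. ∎

By (2.3) and taking adjoints, $V_\beta=\tilde V_\beta$ holds exactly when $\tilde L^\gamma L^{-\gamma}$ extends to an isomorphism for all $|\gamma|\le\beta$. Thus Theorem 3.5 contains [2, Theorem 4.7].

### 3.3. Equivalence and orthogonality of Whittle–Matérn measures

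In the next two lemmas, $\beta=\tilde\beta$ and $\tilde a=a$. Then $\tilde L=L+\delta$, where $\delta$ denotes multiplication by the smooth function $\tilde\kappa^2-\kappa^2$. The first lemma gives sufficiency for both equivalence and prediction.

**Lemma 3.6.** *Let $\beta>0$, $\tilde a=a$ and $V_\beta=\tilde V_\beta$. Then $T-I$ is compact. If $d\le3$, it is Hilbert–Schmidt.*

*Proof.* For $n\in\mathbb N$, let $P_n$ be the orthogonal projection onto the finite-dimensional space
$$
E_n=\operatorname{span}\{e_j:n-1<\lambda_j\le n\}.
$$
We claim that
$$
\|(T-I)P_n\|\le C/n. \tag{3.1}
$$

Condition (B$_\beta$) is void for $\beta<\frac54$ and does not change when $\beta$ is increased slightly. Hence Theorem 3.5 provides an exponent $\gamma\ge\max\{\beta,1\}$ with $\gamma\notin\mathfrak E$ and $V_\gamma=\tilde V_\gamma$.

Let $v\in E_n$ with $\|v\|=1$. Since $v\in\tilde V_\gamma$, the function
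$$
w:=(\tilde L-n)v=(L-n)v+\delta v
$$
lies in $\tilde V_{\gamma-1}$. Both $v$ and $(L-n)v$ are elements of $E_n$ of norm at most one. By Lemma 3.2(i), their $H^{2\gamma-2}$-norms are at most $Cn^{\gamma-1}$. Multiplication by $\delta$ is bounded on every Sobolev space, so Lemma 3.2(i) for $\tilde L$ gives
$$
\|w\|\le C,\qquad \|\tilde L^{\gamma-1}w\|\le C\|w\|_{H^{2\gamma-2}}\le Cn^{\gamma-1}.
$$
Now (2.1), with $A=\tilde L/n$, shows that
$$
\|(n^{-\beta}\tilde L^\beta-I)v\|\le\frac\gamma n\bigl(\|w\|+n^{1-\gamma}\|\tilde L^{\gamma-1}w\|\bigr)\le\frac Cn.
$$
The same bound holds for $L$, which is the case $\delta=0$. Subtracting, we get $\|(\tilde L^\beta-L^\beta)v\|\le Cn^{\beta-1}$.

The eigenvalues of $L$ on $E_n$ are at least $\max\{\lambda_1,n-1\}$, so $L^{-\beta}$ maps $E_n$ into itself with norm at most $Cn^{-\beta}$. Since $T-I=(\tilde L^\beta-L^\beta)L^{-\beta}$, this proves (3.1).

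By (3.1) and the Cauchy–Schwarz inequality, every $u\in L_2(\mathcal D)$ satisfies
$$
\Bigl\|(T-I)\sum_{n>N}P_nu\Bigr\|\le C\sum_{n>N}\frac{\|P_nu\|}{n}\le CN^{-1/2}\|u\|.
$$
Thus $T-I$ is a norm limit of finite-rank operators. Finally, (3.1) gives $\|(T-I)e_j\|\le C/\lambda_j$, and $\sum_j\lambda_j^{-2}<\infty$ for $d\le3$ by (E1). ∎

**Lemma 3.7.** *Let $d\ge4$, $\beta\ge1$, $\tilde a=a$ and $V_\beta=\tilde V_\beta$. If $T^*T-I$ is Hilbert–Schmidt, then $\tilde\kappa^2=\kappa^2$.*

*Proof.* The operator $S:=T-(T^*)^{-1}=(T^*)^{-1}(T^*T-I)$ is Hilbert–Schmidt. Since $T^{-1}=L^\beta\tilde L^{-\beta}$, we have
$$
Se_j=\bigl((\tilde L/\lambda_j)^\beta-(\tilde L/\lambda_j)^{-\beta}\bigr)e_j.
$$
Inequality (2.2) with $A=\tilde L/\lambda_j$ gives
$$
\|Se_j\|\ge\|(\tilde L/\lambda_j-I)e_j\|=\|\delta L^{-1}e_j\|.
$$
Hence $\delta L^{-1}$ is Hilbert–Schmidt.

Enclose $\mathcal D$ in a cube $Q$ of side $\ell$, with periodic Laplacian $\Delta_Q$, and let $\phi\in C_c^\infty(\mathcal D)$. The operator $R=L\phi(I-\Delta_Q)^{-1}$ is bounded from $L_2(Q)$ to $L_2(\mathcal D)$, because multiplication by $\phi$ maps $H^2(Q)$ boundedly into $V_1$. So $\delta L^{-1}R=\delta\phi(I-\Delta_Q)^{-1}$ is Hilbert–Schmidt. In the Fourier basis of $Q$, its squared Hilbert–Schmidt norm equals
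$$
\ell^{-d}\|\delta\phi\|^2\sum_{k\in(2\pi/\ell)\mathbb Z^d}(1+|k|^2)^{-2}.
$$
The series diverges for $d\ge4$. Therefore $\delta\phi=0$ for every $\phi$, that is, $\delta=0$. ∎

From now on, $\beta,\tilde\beta>d/4$ and $m,\tilde m\in L_2(\mathcal D)$. By (E1), the Gaussian measures $\mu=\mathsf N(m,L^{-2\beta})$ and $\tilde\mu=\mathsf N(\tilde m,\tilde L^{-2\tilde\beta})$ are well defined.

**Theorem 3.8.**

I. *For $d\le3$, the measures $\mu$ and $\tilde\mu$ are equivalent if and only if $\beta=\tilde\beta$, $m-\tilde m\in V_\beta$, $\tilde a=a$ and (B$_\beta$) holds.*

II. *For $d\ge4$, they are equivalent if and only if $\beta=\tilde\beta$, $m-\tilde m\in V_\beta$, $\tilde a=a$ and $\tilde\kappa^2=\kappa^2$.*

*In all other cases they are orthogonal.*

*Proof.* We apply Theorem 2.2.I. If the measures are equivalent, then $V_\beta=\tilde V_{\tilde\beta}$, $m-\tilde m\in V_\beta$, and $T^*T-I$ is Hilbert–Schmidt and hence compact. Theorem 3.5 gives $\beta=\tilde\beta$ and (B$_\beta$), and Lemma 3.4 gives $\tilde a=a$. For $d\ge4$ we have $\beta>1$, so Lemma 3.7 gives $\tilde\kappa^2=\kappa^2$.

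Conversely, the conditions in I imply (2.5) by Theorem 3.5. By Lemma 3.6, $K=T-I$ is Hilbert–Schmidt, and then so is $T^*T-I=K+K^*+K^*K$. Under the conditions in II, we have $L=\tilde L$, so (2.5) holds and $T=I$. ∎

### 3.4. Uniformly asymptotically optimal linear prediction

Lemma 3.2(i), applied with an exponent in $(d/4,\beta]\setminus\mathfrak E$, and the Sobolev embedding theorem show that $V_\beta$ embeds in a Hölder space. Its reproducing kernel, which is the covariance function of $\mu$, is therefore continuous. The same holds for $\tilde\mu$, so we are in the setting of Subsection 2.2.

**Theorem 3.9.** *In every dimension, any one of the assertions (2.4) holds for all admissible sequences, with some $b>0$, if and only if $\beta=\tilde\beta$, $m-\tilde m\in V_\beta$, (B$_\beta$) holds and $\tilde a=ca$ for a constant $c>0$. In that case $b=c^{2\beta}$.*

*Proof.* Necessity follows from Theorem 2.2.II, Theorem 3.5 and Lemma 3.4.

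Conversely, the stated conditions imply (2.5) by Theorem 3.5. The operator $cL$ satisfies Assumption 3.1 and has the same leading coefficient as $\tilde L$, and $\mathscr D((cL)^\beta)=V_\beta$. Lemma 3.6 for the pair $cL,\tilde L$ shows that $c^{-\beta}T-I$ is compact. Hence $T^*T-c^{2\beta}I$ is compact, and Theorem 2.2.II applies. ∎

## 4. Discussion

By Remark 3.3, Theorems 3.5, 3.8 and 3.9 contain Theorems 4.7, 4.11 and 4.13 of [2] under the same hypotheses. The abstract factorization criteria in [2, Section 2] are not needed here, and we have not reproved them. Their role, and that of Appendices C–F of [2], is taken over by Lemma 2.1 and the three test-function arguments in Lemmas 3.4, 3.6 and 3.7. Smoothness of the coefficients and of the boundary is still assumed.

The exponents in $\mathfrak E$ cause no difficulty because (B$_\beta$) depends on $\beta$ only through $\lfloor\beta-\frac14\rfloor$. Each of them behaves like the exponents immediately above it.

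For example, let $\tilde a=ca$ and $\delta=\tilde\kappa^2-c\kappa^2$. Then
$$
\tilde L-L=(c-1)L+\delta=(1-c^{-1})\tilde L+c^{-1}\delta,
$$
so (B$_\beta$) asks that $L^j(\delta v)$ and $\tilde L^j(\delta\tilde v)$ vanish on $\partial\mathcal D$. For $j=0$ this is automatic. For $j=1$, with $\mathbf n$ the outer normal, the product rule gives
$$
L(\delta v)=-2(a\nabla\delta\cdot\mathbf n)\,\partial_{\mathbf n}v\quad\text{on }\partial\mathcal D,
$$
and similarly for $\tilde L$. By Hopf's lemma, the normal derivative of the first eigenfunction vanishes nowhere. Thus there is no condition for $\beta<\frac94$, while for $\frac94\le\beta<\frac{13}4$ the condition is $a\nabla\delta\cdot\mathbf n=0$ on $\partial\mathcal D$. Away from $\beta=\frac54$ and $\beta=\frac94$ this was found in [2]. At these two values it confirms the behavior anticipated in [2, Section 6].
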